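\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand\cl{\operatorname{cl}}
\newcommand\PFA{\mathsf{PFA}}
\newcommand\OCA{\mathsf{OCA}}
\newcommand\MA{\mathsf{MA}}
\newcommand\CH{\mathsf{CH}}
\newcommand\calB{\mathcal{B}}
\newcommand\calE{\mathcal{E}}
\newcommand\calF{\mathcal{F}}
\newcommand\calU{\mathcal{U}}
\newcommand\pow{\mathcal{P}}
\newcommand\pair[2]{\langle{#1},{#2}\rangle}
\newcommand\oseq[1]{\langle{#1}_n:n\in\omega\rangle}
\newcommand\longseq[1]{\langle{#1}_\alpha:\alpha\in\omega_1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{$\OCA$ and $\omega_1$-free compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dow and Hart showed that under $\PFA$ a compact Hausdorff space without
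non-trivial converging $\omega_1$-sequences is first-countable.
We give a short proof that involves no forcing and needs only the
Open Colouring Axiom.
\end{abstract}

\maketitle

\section*{Introduction}

Juh\'asz asked whether a compact Hausdorff space that is not first-countable
must contain a non-trivial converging $\omega_1$-sequence.
The answer is consistently negative, by Juh\'asz, Koszmider and
Soukup~\cite{JKS}.
Dow and Hart showed in~\cite{DH14} that it is positive in many ccc extensions
of models of~$\CH$, and in~\cite{DH22} that a positive answer follows from the
Proper Forcing Axiom, though not from $\MA+{\mathfrak c=\aleph_2}$.

The proof in~\cite{DH22} starts from Balogh's solution of the Moore--Mr\'owka
problem~\cite{Balogh}.
It then applies $\PFA$ to three two-step iterations.
Each of these forces~$\CH$ and continues with a partial order supplied by a
separate theorem; these add a copy of~$\omega_1$, a Luzin family and a Luzin
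gap, respectively.

In Section~\ref{sec:main} we replace all of this, Balogh's theorem included,
by one open graph.
Thus the theorem follows from Todor\v{c}evi\'c's Open Colouring Axiom, $\OCA$,
a standard consequence of~$\PFA$; this appears to be new.
The only other result that we quote is the $\mathsf{ZFC}$ theorem of Juh\'asz
and Szentmikl\'ossy on free sequences, which is quoted in~\cite{DH22} as well.
Section~\ref{sec:csD} contains an application to spaces with a small diagonal.

The outline of the proof is that of Dow and Hart: reduce to separable spaces,
establish a strong Fr\'echet property, and then separate pairs of converging
sequences.
The use of $\pi$-nets of positive sets, guided by an ultrafilter, comes from
\cite[Proposition~2.7]{DH14}.
Our graph combines Todor\v{c}evi\'c's colouring for Luzin gaps
(see \cite[Section~8]{T} and~\cite{Farah}) with the device by which
Moore~\cite{Moore} derived Farah's axiom $\OCA_\infty$ from~$\OCA$.
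What we add is the observation that this graph can be defined on pairs of
$\pi$-nets, so that no converging sequences are needed in advance, and that a
countable colouring of it yields both the Fr\'echet property and
first-countability.

\section{Some preliminaries}

All spaces are Hausdorff.
A compact space is first-countable if and only if all its points are
$G_\delta$-sets.

\subsection*{Converging $\omega_1$-sequences}

An $\omega_1$-sequence \emph{converges} to~$z$ if each neighbourhood of~$z$
contains a tail of it, and it is \emph{non-trivial} if it is injective.
A space is \emph{$\omega_1$-free} if no non-trivial $\omega_1$-sequence in it
converges; clearly first-countable spaces are $\omega_1$-free.
A compact $\omega_1$-free space has the following property.
\begin{itemize}
\item[(A)] If $y_\alpha\neq z$ for all $\alpha\in\omega_1$, then $z$ has an open
neighbourhood~$O$ such that $y_\alpha\notin\cl O$ for uncountably many~$\alpha$.
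\end{itemize}
For otherwise $\longseq y$ converges to~$z$, by regularity.
It then takes each value only countably often, and so it has an injective
subsequence of length~$\omega_1$.

\subsection*{Free sequences}

A sequence $\longseq x$ is \emph{free} if
$\cl\{x_\alpha:\alpha<\delta\}\cap\cl\{x_\alpha:\alpha\ge\delta\}=\emptyset$
for all~$\delta$.
Juh\'asz and Szentmikl\'ossy~\cite{JS} proved that a compact space with a free
$\omega_1$-sequence also has one that converges.
Free sequences are injective, so:
\begin{itemize}
\item[(B)] A compact $\omega_1$-free space contains no free $\omega_1$-sequence.
\end{itemize}

\subsection*{The Open Colouring Axiom}

An \emph{open graph} on a space~$Z$ is a symmetric irreflexive relation that is
open in~$Z^2$.
A subset of~$Z$ is a \emph{clique} if any two distinct members are joined, and
it is \emph{independent} if no two are.
The closure of an independent set is independent, because the graph is open.

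$\OCA$ states that for every open graph on a separable metrizable space~$Z$
either there is an uncountable clique or $Z$~is the union of countably many
independent sets.
It follows from~$\PFA$, see \cite[Section~8]{T}.

\subsection*{Filter bases and $\pi$-nets}

Let $D$ be a subset of a space~$X$.
By a \emph{filter base} on~$D$ we mean a non-empty family~$\calF$ of non-empty
subsets of~$D$ that is closed under finite intersections.
We write
$$
K(\calF)=\bigcap\{\cl F:F\in\calF\},
$$
with closures taken in~$X$.
A subset of~$D$ is \emph{$\calF$-positive} if it meets all members of~$\calF$.
A \emph{$\pi$-net} at a point is a family of non-empty sets such that each
neighbourhood of the point contains one of them.

\section{The main result}
\label{sec:main}

\begin{theorem}\label{thm:main}
$\OCA$, and hence $\PFA$, implies that all compact $\omega_1$-free spaces are
first-countable.
\end{theorem}

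Throughout this section $\OCA$ holds and $X$ is compact and $\omega_1$-free.
The proof consists of five lemmas, of which the first two do not use~$\OCA$.
We begin with a direct proof of a reduction that appears
in~\cite[Theorem~1.3]{DH14}.

\begin{lemma}\label{lemma:separable}
If all closed separable subspaces of~$X$ are first-countable, then so is~$X$.
\end{lemma}

\begin{proof}
Suppose $\{z\}$ is not a $G_\delta$-set.
By recursion on $\alpha\in\omega_1$ choose first, using the hypothesis, a closed
$G_\delta$-set~$G_\alpha$ of~$X$ and then a point~$y_\alpha$ such that
$$
G_\alpha\cap\cl\bigl(\{z\}\cup\{y_\beta:\beta<\alpha\}\bigr)=\{z\}
\quad\text{and}\quad
z\neq y_\alpha\in\bigcap_{\beta\le\alpha}G_\beta.
$$
For each~$\delta$ the closure of $\{y_\alpha:\alpha\ge\delta\}$ lies
in~$G_\delta$, so it meets the closure of $\{y_\alpha:\alpha<\delta\}$ at most
in~$z$.
Take $O$ as in~(A).
The terms outside~$\cl O$ form a free $\omega_1$-sequence, contrary to~(B).
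\end{proof}

Closed subspaces of~$X$ are compact and $\omega_1$-free.
So from now on we assume that $X$ is separable, and we fix a countable dense
set~$D$.

The next lemma is a version of \cite[Theorem~1.4]{DH14} for a prescribed point.
Its proof is the usual one of \v{S}apirovski\u{\i}'s theorem~\cite{Sap} that
compact spaces of countable tightness have countable $\pi$-character.

\begin{lemma}\label{lemma:net}
If $\calF$ is a countable filter base on~$D$, then each $x\in K(\calF)$ has a
countable $\pi$-net of $\calF$-positive sets.
\end{lemma}

\begin{proof}
Suppose $x$ has none.
Then we can choose, recursively, open neighbourhoods $U_\alpha$ and~$V_\alpha$
of~$x$ for $\alpha\in\omega_1$, such that $\cl V_\alpha\subseteq U_\alpha$ and
$U_\alpha$~contains no positive member of~$\calB_\alpha$.
Here $\calB_\alpha$ is the countable subalgebra of~$\pow(D)$ generated
by~$\calF$ and the sets $D\cap U_\beta$ and $D\cap V_\beta$ with $\beta<\alpha$.

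If $a\in\calB_\alpha$ is positive, then so is $a\setminus U_\alpha$: for
$F\in\calF$ the set $a\cap F$ is a positive member of~$\calB_\alpha$, and so it
is not contained in~$U_\alpha$.
It follows by induction on~$l$ that
$$
(D\cap V_{\alpha_1}\cap\dots\cap V_{\alpha_k})\setminus
(U_{\beta_1}\cup\dots\cup U_{\beta_l})
$$
is positive whenever $\alpha_1<\dots<\alpha_k<\beta_1<\dots<\beta_l$;
the case $l=0$ holds because $x\in K(\calF)$.
By compactness there are points
$$
x_\gamma\in\bigcap_{\alpha\le\gamma}\cl V_\alpha\setminus
           \bigcup_{\beta>\gamma}U_\beta
\qquad(\gamma\in\omega_1).
$$
Now $x_\gamma\notin U_\delta$ if $\gamma<\delta$, and $x_\gamma\in\cl V_\delta$ if
$\gamma\ge\delta$.
So these points form a free sequence, contrary to~(B).
\end{proof}

We come to the open graph.

\begin{definition}
For $z\in X$ let $T_z$ be the set of all sequences
$t=\bigl\langle\pair{a^t_n}{b^t_n}:n\in\omega\bigr\rangle$
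of pairs of subsets of~$D$ such that $\{a^t_n\times b^t_n:n\in\omega\}$ is a
$\pi$-net in~$X^2$ at $\pair z{y_t}$, for some point $y_t\neq z$.

A subset~$S$ of~$T_z$ is \emph{separated} if there is an $N\in\omega$, called a
\emph{bound} for~$S$, such that for all $s,t\in S$, distinct or not, there is
$n\le N$ with $a^s_n\cap b^t_n=\emptyset$.
\end{definition}

\begin{lemma}\label{lemma:OCA}
For every $z\in X$ the set~$T_z$ is the union of countably many separated sets.
\end{lemma}

\begin{proof}
We consider $T_z$ as a subspace of the compact metrizable space
$(2^D\times2^D)^\omega$.
For distinct $f,g\in2^\omega$ let $\Delta(f,g)=\min\{i:f(i)\neq g(i)\}$.
Join two points $\pair fs$ and~$\pair gt$ of $2^\omega\times T_z$ if $f\neq g$
and
$$
\bigl(\forall n\le\Delta(f,g)\bigr)(a^s_n\cap b^t_n\neq\emptyset)
\quad\text{or}\quad
\bigl(\forall n\le\Delta(f,g)\bigr)(a^t_n\cap b^s_n\neq\emptyset).
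$$
This graph is open, because an edge is witnessed by finitely many values of~$f$
and~$g$ and finitely many points of~$D$.

There is no uncountable clique.
Indeed, let $\pair{f_\alpha}{t_\alpha}$, for $\alpha\in\omega_1$, be distinct
vertices.
By~(A) there is an open set $O\ni z$ such that
$\pair z{y_{t_\alpha}}\in O\times(X\setminus\cl O)$ for uncountably
many~$\alpha$.
Hence there is one~$n$ such that $a^{t_\alpha}_n\subseteq O$ and
$b^{t_\alpha}_n\cap O=\emptyset$ for uncountably many~$\alpha$.
For two of these indices, $\alpha$ and~$\beta$, the functions $f_\alpha$
and~$f_\beta$ agree below~$n$, and the corresponding vertices are not joined.

By $\OCA$ the space $2^\omega\times T_z$ is covered by independent sets~$C_k$,
for $k\in\omega$, and we may take these to be closed.
For $k\in\omega$ and $\sigma\in2^{<\omega}$ put
$$
S_{k,\sigma}=\{t\in T_z:\pair ft\in C_k
              \text{ for all $f\in2^\omega$ that extend }\sigma\}.
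$$
These sets cover~$T_z$, by the Baire category theorem applied to each
$2^\omega\times\{t\}$.
Given $s,t\in S_{k,\sigma}$, take extensions $f$ and~$g$ of~$\sigma$ with
$\Delta(f,g)=|\sigma|$.
Then $\pair fs$ and~$\pair gt$ are not joined, so
$a^s_n\cap b^t_n=\emptyset$ for some $n\le|\sigma|$.
Thus $S_{k,\sigma}$ is separated, with bound~$|\sigma|$.
\end{proof}

Let us say that a sequence $\oseq a$ of subsets of~$D$ \emph{shrinks to~$z$} if
$a_{n+1}\subseteq a_n$ for all~$n$ and its terms form a $\pi$-net at~$z$.
Here is the Fr\'echet property that we need.

\begin{lemma}\label{lemma:shrink}
If $\calF$ is a countable filter base on~$D$ and $z\in K(\calF)$, then there is
a sequence $\oseq a$ that shrinks to~$z$ and is such that each member of~$\calF$
contains some~$a_n$.
\end{lemma}

\begin{proof}
Let $\calU$ be an ultrafilter on~$D$ that extends~$\calF$ and converges to~$z$,
and let $P$ be the set of countable filter bases contained in~$\calU$.
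Then $z\in K(p)$ for all $p\in P$, and it is enough to find~$p$ with
$K(p)=\{z\}$.
For then we write $p\cup\calF=\{F_n:n\in\omega\}$, and by compactness the sets
$a_n=F_0\cap\dots\cap F_n$ are as required.

Call a subset~$R$ of~$P$ \emph{cofinal} if each countable subfamily of~$\calU$
is contained in a member of~$R$.
The set~$P$ is cofinal, and if a countable union is cofinal, then so is one of
its terms.
We first show the following.
\begin{itemize}
\item[$(*)$] If $R$ is cofinal and $c_p$ is $p$-positive for each $p\in R$, then
the set $W=\bigl\{d\in D:\{p\in R:d\in c_p\}\text{ is cofinal}\bigr\}$ belongs
to~$\calU$.
\end{itemize}
Let $A\in\calU$.
Cofinally many $p\in R$ have $A$ as an element, and for those~$p$ the set~$c_p$
meets~$A$.
Since $A$ is countable, one of its points is in~$W$.
So $W$ meets all members of the ultrafilter~$\calU$, which proves~$(*)$.

Now suppose that each $K(p)$ contains a point other than~$z$.
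Apply Lemma~\ref{lemma:net} to~$z$ and to that point, and list all pairs of
members of the two $\pi$-nets.
This gives an element
$t_p=\bigl\langle\pair{a^p_n}{b^p_n}:n\in\omega\bigr\rangle$ of~$T_z$ in which
all sets $a^p_n$ and~$b^p_n$ are $p$-positive.
By Lemma~\ref{lemma:OCA} there is a cofinal set~$Q$ such that $\{t_p:p\in Q\}$
is separated, say with bound~$N$.

Put $Q_0=R_0=Q$.
Given cofinal sets $Q_n$ and~$R_n$, apply~$(*)$ to
$\langle a^p_n:p\in Q_n\rangle$ and to $\langle b^q_n:q\in R_n\rangle$.
The two resulting members of~$\calU$ have a point~$d_n$ in common, and so
$$
Q_{n+1}=\{p\in Q_n:d_n\in a^p_n\}
\quad\text{and}\quad
R_{n+1}=\{q\in R_n:d_n\in b^q_n\}
$$
are cofinal again.
If $p\in Q_{N+1}$ and $q\in R_{N+1}$, then $d_n\in a^p_n\cap b^q_n$ for all
$n\le N$, which contradicts the choice of~$N$.
\end{proof}

The last lemma completes the proof of Theorem~\ref{thm:main}.
The way it uses Lemma~\ref{lemma:shrink} is modelled on
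\cite[Proposition~2.8]{DH14}.

\begin{lemma}\label{lemma:Gdelta}
Every point~$z$ of~$X$ is a $G_\delta$-set.
\end{lemma}

\begin{proof}
Consider the set of those $t\in T_z$ for which both $\oseq{a^t}$ and
$\oseq{b^t}$ are decreasing.
By Lemma~\ref{lemma:OCA} we can write it as $\bigcup_{k\in\omega}S_k$, where
$S_k$ is separated with bound~$N_k$.
As the sequences decrease, we have $a^s_{N_k}\cap b^t_{N_k}=\emptyset$ for all
$s,t\in S_k$.
So the set $E_k=\bigcup\{b^t_{N_k}:t\in S_k\}$ satisfies
\begin{equation}\tag{$\dagger$}
a^t_{N_k}\cap E_k=\emptyset
\quad\text{and}\quad
b^t_{N_k}\subseteq E_k
\qquad\text{for all }t\in S_k.
\end{equation}
Let $\calE$ consist of~$D$ and all finite intersections of the sets~$E_k$.
This family is countable, so it suffices to find for each $y\neq z$ an
$E\in\calE$ with $y\in\cl E$ and $z\notin\cl E$.

By Lemma~\ref{lemma:shrink}, applied to the filter base~$\{D\}$, some sequence
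$\oseq b$ shrinks to~$y$.
Then
$$
\calF=\{E\in\calE:b_n\subseteq E\text{ for some }n\}
$$
is a countable filter base with $y\in K(\calF)$, and we are done once we know
that $z\notin K(\calF)$.

If $z\in K(\calF)$, then take $\oseq a$ as in Lemma~\ref{lemma:shrink}.
The sets $a_n\times b_n$ form a $\pi$-net at~$\pair zy$, so
$\bigl\langle\pair{a_n}{b_n}:n\in\omega\bigr\rangle$ belongs to some~$S_k$.
By~$(\dagger)$ the set~$E_k$ is in~$\calF$ and is disjoint from~$a_{N_k}$.
Hence for large~$n$ the non-empty set~$a_n$ is both contained in and disjoint
from~$E_k$, a contradiction.
\end{proof}

\section{Small diagonals}
\label{sec:csD}

A space~$X$ has a \emph{small diagonal} if each uncountable subset of~$X^2$ that
misses the diagonal~$\Delta_X$ has an uncountable subset whose closure
misses~$\Delta_X$.
Compact spaces of this kind are metrizable under~$\PFA$, by Dow and
Pavlov~\cite{DP}, and the sequentially compact ones are metrizable under~$\OCA$,
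by Dow and Hart \cite[Theorem~2.12]{DH12}.
Theorem~\ref{thm:main} gives a common generalization.

\begin{corollary}[$\OCA$]
A compact space~$X$ with a small diagonal is metrizable.
\end{corollary}

\begin{proof}
If a non-trivial sequence $\longseq x$ converged to~$x$, then the points
$\pair{x_\alpha}x$ with $x_\alpha\neq x$ would show that the diagonal is not
small.
So $X$ is $\omega_1$-free, and by~(A), applied in one of the coordinates, so
is~$X^2$.
In the compact Hausdorff quotient $X^2/\Delta_X$ a non-trivial
$\omega_1$-sequence could therefore only converge to the collapsed diagonal, and
smallness excludes that.
By Theorem~\ref{thm:main} the quotient is first-countable.
Thus $X$ is a compact space with a $G_\delta$-diagonal, and such spaces are
metrizable by \v{S}ne\u{\i}der's theorem.
\end{proof}

\end{document}
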